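\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\In}{In}

\begin{document}

\title{The second brick-Brauer--Thrall conjecture holds for tree modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If infinitely many tree modules over a finite-dimensional algebra are bricks, then the algebra has infinitely many bricks of a single dimension. The base field is algebraically closed and the algebra is arbitrary. One sufficiently large tree brick is already enough. A deformation argument restricts the branching of such a brick, and a cut-and-paste argument then closes up part of it into a one-parameter family.
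\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main result}

A module over a finite-dimensional algebra is a \emph{brick} if its non-zero endomorphisms are invertible. By \cite{DIJ}, the algebras with finitely many bricks are exactly the $\tau$-tilting finite ones. The \emph{second brick-Brauer--Thrall conjecture}, due to Mousavand \cite{Mousavand} (see also \cite{ST} and the survey \cite{MPsurvey}), predicts that an algebra over an algebraically closed field with infinitely many bricks has infinitely many bricks of the same dimension.

Much of the evidence comes from algebras whose modules can be described by words. Plamondon \cite{Plamondon} showed that a gentle algebra with a band has infinitely many bricks. Schroll, Treffinger and Valdivieso \cite{STV} proved the conjecture for special biserial algebras, and Mousavand and Paquette \cite{MPbiserial} extended it to biserial algebras. Skew-gentle algebras are treated in \cite{CJSW,GL}. All these algebras are tame. For arbitrary algebras, the conjecture is known when some integral vector lies outside the $g$-vector fan \cite{MPE}. It is also known that an algebra with infinitely many bricks has infinitely many that are not $\tau$-rigid \cite{MPtau}.

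Here we make no assumption on the algebra, and consider bricks of a given shape. Let $A=kQ/I$. A \emph{winding} is a finite quiver $G$ whose vertices and arrows are labelled through a morphism $G\to Q$, in such a way that distinct arrows with the same source, or with the same target, have distinct labels. It defines a representation $M(G)$ of $Q$ with basis the vertices of $G$: we put $x\alpha=y$ if there is an arrow $x\to y$ labelled $\alpha$, and $x\alpha=0$ if no such arrow leaves $x$. A \emph{tree module} is an $A$-module $M(T)$, where the underlying graph of the winding $T$ is a tree. This is the notion of Crawley-Boevey \cite{CB} and Krause \cite{Krause}, which is narrower than that of Ringel \cite{Ringel}. String modules are the tree modules without branching.

\begin{theorem}\label{theo::main}
There is a computable function $D$ with the following property. Let $A=kQ/I$ be an algebra of dimension $d$ over an algebraically closed field. If some tree module of dimension $n>D(d)$ is a brick, then $A$ has infinitely many pairwise non-isomorphic bricks of a common dimension at most $n$.

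In particular, the second brick-Brauer--Thrall conjecture holds for every algebra over which infinitely many tree modules are bricks.
\end{theorem}

The representations $M(G)$, for arbitrary windings $G$, are those obtained from representations over the ``field with one element'' \cite{JunSistko,Szczesny}. The second part of the next statement settles the conjecture for such bricks over monomial algebras.

\begin{corollary}\label{coro::main}
The algebra $A$ has infinitely many bricks of the same dimension in each of the following cases:
\begin{enumerate}
\item infinitely many indecomposable $\tau$-rigid modules are tree modules;
\item $I$ is generated by paths, and infinitely many bricks have the form $M(G)$ for a winding $G$.
\end{enumerate}
\end{corollary}

We do not prove the full conjecture. Even over a monomial algebra, a brick need not come from a winding.

The proof of Theorem~\ref{theo::main} has to overcome two difficulties that do not arise for strings. First, a large tree may branch at all scales. Second, two parts of a tree may overlap along a long path while carrying different side branches. Both are dealt with in Section~\ref{sect::branches}. There we show that a tree brick either deforms to infinitely many bricks, or contains a long path with small side branches and a suitable recurrence property. In Section~\ref{sect::proof}, we close up part of this path.

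\section*{Conventions and a note on terminology}

The field $k$ is algebraically closed, $Q$ is a finite quiver, $I$ is an admissible ideal, and $d=\dim_k A$. Paths are read from left to right. Modules are finite-dimensional right modules and are counted up to isomorphism.

The arrows of a winding $G$ will be called \emph{edges}. We write $s(e)$ and $t(e)$ for the source and target of an edge, and $|G|$ for the number of vertices. A \emph{dart} is an edge with a direction of travel, from its \emph{tail} to its \emph{head}. The reverse of a dart $a$ is $\bar a$. On an edge labelled $\alpha$, the \emph{forward} dart has \emph{letter} $\alpha$ and the \emph{backward} dart has letter $\alpha^{-1}$. Darts with a common tail have distinct letters, so there are at most $2d$ of them.

A \emph{walk} is a sequence of consecutive darts in which no dart is followed by its reverse. The word that it reads is reduced, and determines the walk once the starting vertex is given. A \emph{path} in a tree is understood in the underlying graph, unless it is said to be oriented.

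\section{Morphisms of windings and a deformation lemma}\label{sect::morphisms}

Let $G$ be a connected winding and let $\Pi(G)=G\times_Q G$. The vertices of $\Pi(G)$ are the pairs of vertices with the same label, and its edges are the pairs of edges with the same label. Walks starting at $(x,y)$ correspond to words that can be read from both $x$ and $y$. The diagonal is a connected component of $\Pi(G)$. If $G$ is a tree, then each component of $\Pi(G)$ embeds in $G$ under either projection.

Call a vertex $(x,y)$ of $\Pi(G)$ \emph{blocked} if some label enters $x$ but not $y$, or leaves $y$ but not $x$. Thus
\begin{equation}\label{eq::balanced}
\parbox{0.8\textwidth}{the same letters can be read from $x$ and from $y$ if and only if neither $(x,y)$ nor $(y,x)$ is blocked.}
\end{equation}

A linear map $f\colon M(G)\to M(G)$ commuting with the vertex idempotents is a function on the vertices of $\Pi(G)$, by the rule $f(x)=\sum_y f(x,y)\,y$. Put $(\partial f)_\alpha(x)=f(x\alpha)-f(x)\alpha$. The coefficient of $y$ in $(\partial f)_\alpha(x)$ is
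\[
f(x\alpha,y)-f(x,y\alpha^{-1}),
\]
where $y\alpha^{-1}$ is the source of the edge labelled $\alpha$ that enters $y$, and a term is omitted if the corresponding edge does not exist. Hence, apart from those which vanish identically,
\begin{equation}\label{eq::coefficients}
\parbox{0.8\textwidth}{the coefficients of $\partial f$ are the differences of $f$ along the edges of $\Pi(G)$ and, up to sign, the values of $f$ at the blocked vertices.}
\end{equation}
The next lemma is a form of the description of morphisms in \cite{CB,Krause}.

\begin{lemma}\label{lemm::maps}
Let $G$ be a connected winding.
\begin{enumerate}
\item The indicator functions of the components of $\Pi(G)$ without blocked vertices form a basis of $\End M(G)$. In particular, $M(G)$ is a brick if and only if every off-diagonal component has a blocked vertex.
\item Suppose that $M(G)$ is a brick and that $G$ remains connected when an edge $g$ is removed. For $\lambda\in k^\times$, let $M_\lambda(G)$ be the representation of $Q$ obtained by letting $g$ act by $\lambda$ instead of $1$. Then the $M_\lambda(G)$ are pairwise non-isomorphic bricks.
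\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{eq::coefficients}. A morphism $f\colon M_\lambda(G)\to M_\mu(G)$ satisfies the same equations, with non-zero scalars inserted. It therefore vanishes off the diagonal. The edges other than $g$ force it to be a constant $c$ on the diagonal, and $g$ gives $\lambda c=\mu c$.
\end{proof}

\begin{lemma}\label{lemm::deformation}
Let $M$ be a brick over $A$, given by matrices $M_\alpha$. Let $\eta=(\eta_\alpha)$ be matrices such that $(M_\alpha+t\eta_\alpha)$ is an $A$-module for all $t\in k$. If $A$ has only finitely many bricks of dimension $\dim M$, then $\eta=\partial f$ for some $f$.
\end{lemma}

\begin{proof}
Bricks form an open subset of the module variety. So all but finitely many points of the line $M+t\eta$ are bricks, and infinitely many of them lie in one orbit $O$. The whole line is then contained in $\overline O$. All orbits of bricks in this variety have the same dimension, so $M\in O$. Since $O$ is open in $\overline O$, the vector $\eta$ is tangent to $O$ at $M$. The tangent space of $O$ contains the image of $\partial$. The two are equal, since both have dimension $\sum_i(\dim M_i)^2-1$.
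\end{proof}

For a vertex $x$ of a winding, let $\In(x)$ be the set of paths of $Q$ that label oriented paths ending at $x$, the trivial path included. For a tree $T$, let $\mathcal P(T)$ be the union of the sets $\In(x)$.

\begin{lemma}\label{lemm::relations}
Let $M(T)$ be a tree module. Then $|\mathcal P(T)|\leq d$, and oriented paths in $T$ have length less than $d$. Any representation of $Q$ on which all paths outside $\mathcal P(T)$ act as zero is an $A$-module.
\end{lemma}

\begin{proof}
Let $p$ label an oriented path from $x$ to $y$. This is the only oriented path from $x$ to $y$. So for $r\in kQ$, the coefficient of $y$ in $xr$ is the coefficient of $p$ in $r$. It follows that no path of $\mathcal P(T)$ occurs in an element of $I$. This proves the last assertion, and shows that $\mathcal P(T)$ is linearly independent in $A$. An oriented path of length $l$ contributes at least $l+1$ elements to $\mathcal P(T)$.
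\end{proof}

The following example shows that branching cannot be avoided by passing to strings.

\begin{example}
Let $Q$ have two loops $\alpha,\beta$ at a vertex $1$ and an arrow $\gamma\colon 2\to1$, and let $I=(\alpha^2,\alpha\beta,\beta\alpha,\beta^2)$. Let $T_n$ be the tree with edges
\[
z_i\xrightarrow{\gamma}x_i,\qquad x_i\xrightarrow{\alpha}y_{i-1},\qquad x_i\xrightarrow{\beta}y_i\qquad(1\leq i\leq n).
\]
The pairs $(x_i,y_j)$ and $(y_j,x_i)$ are blocked. Every other off-diagonal pair is connected to $(y_{n-l},y_n)$ or to $(y_l,y_0)$ for some $l>0$, and these are blocked. So all the $M(T_n)$ are bricks. On the other hand, a long string contains a source $x$ and a sink $y$, both labelled $1$. The pair $(x,y)$ is isolated and not blocked, so only finitely many string modules are bricks.
\end{example}

\section{The branches of a tree brick}\label{sect::branches}

Throughout this section, we assume that
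\begin{equation}\tag{$*$}\label{eq::standing}
\parbox{0.8\textwidth}{the tree module $M(T)$ is a brick, and $A$ has only finitely many bricks of dimension $|T|$.}
\end{equation}

For a dart $a$, the \emph{branch} $T_a$ is the component containing the head of $a$ after the edge of $a$ has been removed. The \emph{branches at} a vertex $x$ are those of the darts with tail $x$. The \emph{size} of a branch is its number of vertices.

The following definitions apply to any winding. The \emph{type} of an edge $e$ consists of its label and the set $\In(s(e))$, and its \emph{height} is $|\In(s(e))|$. Two darts are \emph{parallel} if they are distinct, have the same letter, and lie on edges of the same type. Given darts $a,a'$ with the same letter, an \emph{obstruction} for $(a,a')$ is the word of a walk in $\Pi(G)$ that begins with $(a,a')$ and ends at a blocked vertex.

For darts of $T$, write $a\prec a'$ if $(a,a')$ has an obstruction. By \eqref{eq::balanced},
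\begin{equation}\label{eq::iso}
\text{if neither $a\prec a'$ nor $a'\prec a$, then $T_a\cong T_{a'}$,}
\end{equation}
because the walks beginning with $a$ and with $a'$ then read the same words.

\begin{lemma}\label{lemm::oneSide}
If $a,a'$ are parallel darts of $T$, then exactly one of $a\prec a'$ and $\bar a\prec\bar a'$ holds.
\end{lemma}

\begin{proof}
Let $e\colon u\to v$ and $e'\colon u'\to v'$ be the two edges, with label $\alpha$. Removing $(e,e')$ cuts its component of the forest $\Pi(T)$ into two parts. We must show that exactly one of them has a blocked vertex. At least one does, by Lemma~\ref{lemm::maps}.

Add to $T$ an edge $u\to v'$ labelled $\alpha$. Every oriented path of the enlarged quiver that ends at a vertex $x$ has its label in the original set $\In(x)$. This follows by induction on the length, since
\[
\In(u)\alpha=\In(u')\alpha\subseteq\In(v').
\]
Let $\eta_\alpha$ send $u$ to $v'$, and let all other entries of $\eta$ be zero. By Lemma~\ref{lemm::relations}, $M(T)+t\eta$ is an $A$-module for all $t$. Hence $\eta=\partial f$ by Lemma~\ref{lemm::deformation}. By \eqref{eq::coefficients}, the function $f$ is constant on each of the two parts, the two constants differ, and $f$ vanishes at blocked vertices. So one of the parts has no blocked vertex.
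\end{proof}

Put $K=2d\cdot4^d$.

\begin{lemma}\label{lemm::twoBranches}
There is a set $S$ of at most $K$ integers such that, at each vertex of $T$, at most two branches have a size outside $S$.
\end{lemma}

\begin{proof}
Call vertices $x$ and $x'$ equivalent if $\In(x)=\In(x')$ and the same labels leave $x$ and $x'$. There are at most $4^d$ equivalence classes. The set $\In(x)$ determines the type of an edge incident with $x$, given its label and direction. Indeed, if $u\to x$ is labelled $\beta$, then
\begin{equation}\label{eq::types}
\In(u)=\{p : p\beta\in\In(x)\}.
\end{equation}
So if $x\neq x'$ are equivalent, each dart $a$ with tail $x$ is parallel to a unique dart $a'$ with tail $x'$.

Suppose that $a\prec a'$ and $b\prec b'$ for two distinct darts $a,b$ with tail $x$. An obstruction for $(b,b')$, preceded by the letter of $\bar a$, is an obstruction for $(\bar a,\bar a')$. This contradicts Lemma~\ref{lemm::oneSide}. Thus $a\prec a'$ for at most one $a$, and likewise $a'\prec a$ for at most one $a$. For all other darts, $T_a\cong T_{a'}$ by \eqref{eq::iso}.

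Choose a vertex in each class, and let $S$ consist of the sizes of the branches at the chosen vertices.
\end{proof}

If $P$ is a path in $T$, its \emph{side branches} are the branches at its inner vertices other than those which continue along $P$.

\begin{proposition}\label{prop::path}
Let $\varphi$ be a computable function from positive integers to positive integers. There is an integer $D$, computable from $d$ and $\varphi$, with the following property. If $|T|>D$, then there are an integer $N\geq2d$ and a path $P$ in $T$ with at least $\varphi(N)$ edges such that:
\begin{enumerate}
\item[(P1)] every side branch of $P$ has size at most $N$;
\item[(P2)] the branches $T_a$, for $a$ a dart on $P$, have pairwise distinct sizes;
\item[(P3)] among any $N$ consecutive edges of $P$, one has the largest height occurring on $P$.
\end{enumerate}
\end{proposition}

\begin{proof}
We begin with (P3), using the pigeonhole argument behind Brown's lemma \cite{Brown}. Given $m\geq1$, put
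\[
n_0=m,\qquad n_j=\max\{n_{j-1},\varphi(n_{j-1})\},\qquad L(m)=n_d.
\]
We claim that a path with $L(m)$ edges has a subpath that satisfies (P3) for some $N\geq m$ and has at least $\varphi(N)$ edges. Consider a path with $n_j$ edges, all of height at most $j$. If it fails (P3) for $N=n_{j-1}$, then it has a subpath with $n_{j-1}$ edges, all of height at most $j-1$. Heights lie between $1$ and $d$, so this descent can start at $j=d$ and cannot reach $j=0$. The claim follows.

Properties (P1) and (P2) persist when $P$ is shortened or $N$ is increased. It therefore suffices to find, for some $m\geq2d$, a path with $L(m)$ edges that satisfies (P1) with $N=m$, as well as (P2).

Put $\Delta=2d$, and define
\[
m_0=\Delta,\qquad r_j=(K+1)L(m_j),\qquad m_{j+1}=\Delta^{r_j+1}m_j,\qquad D=2m_{K+1}.
\]
Let $S$ be as in Lemma~\ref{lemm::twoBranches}. Choose $j\in\{0,\dots,K\}$ such that $S$ misses the interval $(m_j,m_{j+1}]$, and write $r=r_j$.

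A dart whose branch has size $\sigma\geq\Delta$ can be followed by a dart whose branch has size at least $(\sigma-1)/(\Delta-1)\geq \sigma/\Delta$. Start with a branch of size at least $|T|/2>m_{j+1}$. Continue in this way until the size is at most $m_{j+1}$, and then for $r$ more steps. We obtain a walk $a_0,\dots,a_r$ whose branch sizes $\sigma_i=|T_{a_i}|$ satisfy
\[
|T|/2>m_{j+1}\geq \sigma_0>\sigma_1>\dots>\sigma_r>m_j.
\]
The reverse darts have branches of sizes $|T|-\sigma_i$, so (P2) holds.

Let $0\leq i<r$ and consider the head of $a_i$. One branch there has size $\sigma_{i+1}\notin S$. Another has size $|T|-\sigma_i$, which lies in $S$ for at most $K$ values of $i$. For every other $i$, all remaining branches at this vertex have sizes in $S$. These sizes are less than $\sigma_i\leq m_{j+1}$, hence at most $m_j$. Since $r=(K+1)L(m_j)$, there are $L(m_j)$ consecutive non-exceptional values of $i$. They give the required path.
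\end{proof}

\section{Proof of the main Theorem}\label{sect::proof}

Define
\[
\varphi(N)=N\left(2\cdot4^{(2d+1)^{3N+1}}+1\right),
\]
and let $D(d)$ be the bound of Proposition~\ref{prop::path} for this function. Let $M(T)$ be a tree module which is a brick, with $|T|>D(d)$. We may assume \eqref{eq::standing}, since otherwise the theorem holds. Take $N$ and $P$ as in the proposition, and put $R=3N+1$.

For a dart $a$ of any winding, let $W(a)$ be the set of words of length at most $R$ read by walks beginning with $a$. The \emph{window} of an edge with forward dart $a$ is the pair $(W(a),W(\bar a))$. There are at most $4^{(2d+1)^R}$ windows. Whether a word of length less than $R$ is an obstruction for $(a,a')$ depends only on $W(a)$ and $W(a')$. Since $R>d$, the window of an edge of $T$ determines its type.

\begin{lemma}\label{lemm::order}
Let $a,a'$ be parallel darts on $P$.
\begin{enumerate}
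\item Exactly one of $a\prec a'$ and $a'\prec a$ holds.
\item We have $a\prec a'$ if and only if $\bar a'\prec\bar a$.
\item If $a\prec a'$ and $W(a)\neq W(a')$, then $(a,a')$ has an obstruction of length less than $R$.
\item If the edges of $a$ and $a'$ have different windows, then the sets $W(a)$, $W(\bar a)$, $W(a')$, $W(\bar a')$ determine whether $a\prec a'$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (P2) and \eqref{eq::iso}, at least one of $a\prec a'$, $a'\prec a$ holds, and at least one of $\bar a\prec\bar a'$, $\bar a'\prec\bar a$ holds. By Lemma~\ref{lemm::oneSide}, exactly two of these four relations hold. This proves (1), and (2) follows from another use of that lemma.

For (3), take a shortest word that lies in just one of $W(a)$ and $W(a')$, and delete its last letter. By \eqref{eq::balanced}, the result is an obstruction for $(a,a')$ or for $(a',a)$. The second case is excluded by (1).

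For (4), suppose first that $W(a)\neq W(a')$. By (3), $a\prec a'$ is then equivalent to the existence of an obstruction of length less than $R$. Otherwise $W(\bar a)\neq W(\bar a')$, and we apply the same argument to the reverse darts, using (2).
\end{proof}

We now construct a winding $G$ with one cycle. The construction is modelled on the classical surgery that produces a simple closed curve from a long simple arc. Its two cases are analogous to the two shapes of bands in \cite[Lemma~4.1]{Plamondon}.

Let $H$ be the largest height on $P$. By (P3) and the choice of $\varphi$, some window $w$ occurs at three edges of $P$ of height $H$. Let $e_1,e_2,e_3$ be consecutive occurrences of $w$ along $P$, and let $\alpha$ be their label. For $i=1,2$, let $C_i$ be the component of $T\setminus\{e_1,e_2,e_3\}$ lying between $e_i$ and $e_{i+1}$. Fix a direction of travel along $P$.

\smallskip
\noindent\emph{Case 1: for some $i$, the edges $e_i$ and $e_{i+1}$ are both crossed forward or both crossed backward.} Then $C_i$ contains the source of one of these edges and the target of the other. Let $G$ be $C_i$ together with a new edge, labelled $\alpha$, from this source to this target.

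\smallskip
\noindent\emph{Case 2: the directions alternate.} Then one of $C_1,C_2$ contains the sources of its two adjacent edges, say $b$ and $b'$. The other contains the targets of its two adjacent edges, say $c$ and $c'$. By Lemma~\ref{lemm::order}(1), we can choose the names so that the forward darts satisfy $b\prec b'$ and $c\prec c'$. Let $G$ be $C_1\sqcup C_2$ together with two new edges labelled $\alpha$,
\[
s(b)\longrightarrow t(c)\qquad\text{and}\qquad s(b')\longrightarrow t(c').
\]

In both cases, $G$ is a connected winding with a unique cycle. This cycle consists of the new edges and of some edges of $P$, none of which has window $w$ in $T$. The rest of $G$ consists of side branches of $P$, each of size at most $N$, attached to the cycle.

Every vertex of $G$ is a vertex of $T$, and the same letters can be read from it in $G$ and in $T$. For a dart $a$ of $G$, let $a^-$ be the dart of $T$ with the same tail and letter, and let $a^+$ be the dart of $T$ with the same head and letter. If $a$ lies on an old edge, then $a^-=a^+=a$. If it lies on a new edge, then $a^-$ and $a^+$ lie on edges of $P$ with window $w$. In either case, $W(a^-)=W(a^+)$.

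\begin{lemma}\label{lemm::gluing}
The winding $G$ has the following properties.
\begin{enumerate}
\item For every dart $a$ of $G$, we have $W(a)=W(a^+)=W(a^-)$.
\item If $a,a'$ are parallel darts on the cycle of $G$, then $a^+,a'^+$ are parallel darts on $P$, and so are $a^-,a'^-$. Moreover, $a^+\prec a'^+$ if and only if $a^-\prec a'^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We show by induction on $l\leq R$ that $W(a)$ and $W(a^+)$ contain the same words of length at most $l$, for all $a$. This is clear for $l=1$. The darts that can follow $a^+$ in $T$ are the darts $g^-$, where $g$ can follow $a$ in $G$. The induction step follows from $W(g^-)=W(g^+)$.

In particular, the same words of length at most $R$ can be read from a vertex of $G$ in $G$ and in $T$. Since $T$ has no oriented path of length $d$, the sets $\In(x)$ agree in $G$ and in $T$. By \eqref{eq::types}, the edges of $a$, $a^+$ and $a^-$ therefore have the same type. This gives the first assertion of (2).

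(2) The equivalence is trivial if both edges are old. If exactly one is new, the two windows differ, and it follows from Lemma~\ref{lemm::order}(4). If both are new, it holds for forward darts by construction, and then for backward darts by Lemma~\ref{lemm::order}(2).
\end{proof}

\begin{proposition}\label{prop::brick}
The representation $M(G)$ is a brick.
\end{proposition}

\begin{proof}
Suppose that $\Omega$ is an off-diagonal component of $\Pi(G)$ without blocked vertices. We derive a contradiction in four steps.

\smallskip
\noindent\emph{Step 1: $\Omega$ contains a walk of length $3N$.}
Let $(x,y)\in\Omega$. By Lemma~\ref{lemm::gluing}(1), the words of length at most $R$ read from $x$ are the same in $G$ and in $T$, and likewise for $y$. If no walk of length $3N=R-1$ started at $(x,y)$ in $\Pi(G)$, the component of $(x,y)$ in $\Pi(T)$ would therefore have no blocked vertex. As $x\neq y$ and $M(T)$ is a brick, this is impossible.

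\smallskip
\noindent\emph{Step 2: $\Omega$ contains a pair of parallel darts on the cycle.}
A walk in $G$ has at most $N$ darts before it reaches the cycle and at most $N$ after it leaves the cycle. So the middle $N$ darts of the walk of Step~1 project to consecutive darts on the cycle, in both coordinates.

Any $N$ consecutive edges of the cycle include one of height $H$. Indeed, either one of them is new, or (P3) applies. We thus find an edge $(g,g')$ of $\Omega$, with $g$ and $g'$ on the cycle and $g$ of height $H$. Since $\Omega$ has no blocked vertex, every oriented path ending at $s(g)$ can be followed backward from $s(g')$ as well. Hence $\In(s(g))\subseteq\In(s(g'))$. The height of $g'$ is at most $H$, so these sets are equal. Thus $g$ and $g'$ have the same type, and they are distinct because $\Omega$ is off-diagonal.

\smallskip
Call $(a,a')$ \emph{good} if it is a dart of $\Omega$, the darts $a,a'$ are parallel and lie on the cycle, and $a^+\prec a'^+$. A good pair exists. To see this, take the pair $(a,a')$ given by Step~2. If it is not good, Lemma~\ref{lemm::oneSide} gives $\overline{a^+}\prec\overline{a'^+}$, that is, $(\bar a)^-\prec(\bar a')^-$. Then $(\bar a,\bar a')$ is good by Lemma~\ref{lemm::gluing}(2).

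\smallskip
\noindent\emph{Step 3: if $(a,a')$ is good, then $W(a)=W(a')$, and the darts $a_1,a_1'$ which follow $a,a'$ on the cycle form a good pair.}
The pair $(a,a')$ has no obstruction in $G$. So $(a^+,a'^+)$ has none of length less than $R$, and $W(a)=W(a')$ by Lemmas~\ref{lemm::order}(3) and~\ref{lemm::gluing}(1).

A walk whose second dart enters a side branch has length at most $N+1<R$. So the second letter of a word of length $R$ in $W(a)$ is the letter of $a_1$, and likewise for $a'$. Such words exist, since one can keep going around the cycle. Hence $a_1$ and $a_1'$ have the same letter, and $(a_1,a_1')$ is a dart of $\Omega$.

Let $x,x'$ be the heads of $a,a'$. We claim that $\In(x)=\In(x')$. If the darts are backward, this is the equality of their types. If they are forward, the oriented paths reaching $x$ through $a$ are determined by the type of the edge of $a$, and the others are determined by $W(a)$. This proves the claim. By \eqref{eq::types}, the darts $a_1$ and $a_1'$ are parallel.

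Finally, take an obstruction for $(a^+,a'^+)$. It has length at least $R$, so by (P1) it continues with $(a_1^-,a_1'^-)$. Deleting its first letter shows that $a_1^-\prec a_1'^-$. By Lemma~\ref{lemm::gluing}(2), the pair $(a_1,a_1')$ is good.

\smallskip
\noindent\emph{Step 4: the contradiction.}
Iterating Step~3 gives a sequence of good pairs $(a_i,a_i')$. It is periodic, so we may index it by all $i\in\mathbb Z$. For each $i$, the equality $W(a_i)=W(a_i')$ shows that the side branches at the heads of $a_i$ and $a_i'$ are isomorphic and are attached by the same letters. A walk beginning with $\bar a_i$ runs backward along this sequence, and then possibly enters one of these side branches. Hence also $W(\bar a_i)=W(\bar a_i')$, and the edges of $a_i$ and $a_i'$ have the same window.

Choose $i$ such that $a_i$ lies on a new edge. Then $a_i'$ lies on a different edge of the cycle with window $w$, which must also be new. So we are in Case~2. Since $a_i$ and $a_i'$ have the same letter, their heads are either $t(c)$ and $t(c')$, or $s(b)$ and $s(b')$, in some order. These are two distinct vertices of the same tree $C_1$ or $C_2$. The following darts run through the path joining these vertices in opposite directions, and they read the same word. This non-empty reduced word is then equal to its own inverse. That is impossible, as one sees by looking at its middle letter or its two middle letters.
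\end{proof}

Let one of the new edges act by $\lambda\in k^\times$. By Proposition~\ref{prop::brick} and Lemma~\ref{lemm::maps}(2), the representations $M_\lambda(G)$ are pairwise non-isomorphic bricks. The sets $\In(x)$ agree in $G$ and in $T$, so all paths outside $\mathcal P(T)$ act on them as zero. They are thus $A$-modules by Lemma~\ref{lemm::relations}, and their dimension is $|G|\leq|T|$. Theorem~\ref{theo::main} is proved.

\begin{proof}[Proof of Corollary~\ref{coro::main}]
There are only finitely many windings of each size. By Theorem~\ref{theo::main}, we are therefore done as soon as infinitely many tree modules are bricks.

(1) By \cite[Theorem~4.1]{DIJ}, the assignment $X\mapsto X/(\rad\End X)X$ is an injection from isomorphism classes of indecomposable $\tau$-rigid modules to isomorphism classes of bricks. We check that it preserves tree modules. Let $X=M(T)$, and consider the basis of $\End X$ from Lemma~\ref{lemm::maps}(1). Each basis element sends vertices to vertices or to zero. An off-diagonal one is not invertible, since an automorphism of a finite oriented tree fixes a vertex. As $\End X$ is local, the off-diagonal basis elements span its radical. So $(\rad\End X)X$ is spanned by vertices, and the quotient is $M(T')$ for a full subquiver $T'$ of $T$. This quotient is a brick, so $T'$ is connected and is a tree.

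(2) Let $M(G)$ be a brick, so that $G$ is connected. Suppose that $G$ is not a tree, and let $g$ be an edge on a cycle. Let $\eta$ have entry $1$ at $g$ and $0$ elsewhere. Since $I$ is generated by paths, $M(G)+t\eta$ is an $A$-module for all $t$. If $\eta=\partial f$, then by \eqref{eq::coefficients} the function $x\mapsto f(x,x)$ would change along $g$ and along no other edge. This is impossible on a cycle. By Lemma~\ref{lemm::deformation}, $A$ has infinitely many bricks of dimension $|G|$. The only remaining possibility is that all the given bricks are tree modules.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Brown}
T.~C. Brown, \emph{An interesting combinatorial method in the theory of locally finite semigroups}, Pacific J. Math. \textbf{36} (1971), 285--289.

\bibitem{CJSW}
W.~Chang, H.~Jin, S.~Schroll and Q.~Wang, \emph{On the $\tau$-tilting finiteness and silting-discreteness of graded (skew-) gentle algebras}, arXiv:2512.24316.

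\bibitem{CB}
W.~W. Crawley-Boevey, \emph{Maps between representations of zero-relation algebras}, J. Algebra \textbf{126} (1989), 259--263.

\bibitem{DIJ}
L.~Demonet, O.~Iyama and G.~Jasso, \emph{$\tau$-tilting finite algebras, bricks, and $g$-vectors}, Int. Math. Res. Not. IMRN (2019), no.~3, 852--892.

\bibitem{GL}
M.~Garcia and L.~Lavou\'e, \emph{Brick-finite skew-gentle algebras are representation-finite}, arXiv:2601.01744.

\bibitem{JunSistko}
J.~Jun and A.~Sistko, \emph{On quiver representations over $\mathbb F_1$}, Algebr. Represent. Theory \textbf{26} (2023).

\bibitem{Krause}
H.~Krause, \emph{Maps between tree and band modules}, J. Algebra \textbf{137} (1991), 186--194.

\bibitem{Mousavand}
K.~Mousavand, \emph{$\tau$-tilting finiteness of non-distributive algebras and their module varieties}, J. Algebra \textbf{608} (2022), 673--690.

\bibitem{MPbiserial}
K.~Mousavand and C.~Paquette, \emph{Biserial algebras and generic bricks}, arXiv:2209.05696.

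\bibitem{MPsurvey}
K.~Mousavand and C.~Paquette, \emph{On the bricks (Schur representations) of finite dimensional algebras}, arXiv:2508.11789.

\bibitem{MPtau}
K.~Mousavand and C.~Paquette, \emph{Brick infinite algebras admit infinitely many non-$\tau$-rigid bricks}, arXiv:2606.27063.

\bibitem{MPE}
K.~Mousavand and C.~Paquette, \emph{A proof of the second brick-Brauer-Thrall conjecture for $E$-infinite algebras}, arXiv:2609.31417.

\bibitem{Plamondon}
P.-G. Plamondon, \emph{$\tau$-tilting finite gentle algebras are representation-finite}, Pacific J. Math. \textbf{302} (2019), 709--716.

\bibitem{Ringel}
C.~M. Ringel, \emph{Exceptional modules are tree modules}, Linear Algebra Appl. \textbf{275/276} (1998), 471--493.

\bibitem{ST}
S.~Schroll and H.~Treffinger, \emph{A $\tau$-tilting approach to the first Brauer--Thrall conjecture}, Proc. Amer. Math. Soc. \textbf{150} (2022), 4567--4574.

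\bibitem{STV}
S.~Schroll, H.~Treffinger and Y.~Valdivieso, \emph{On band modules and $\tau$-tilting finiteness}, Math. Z. \textbf{299} (2021), 2405--2417.

\bibitem{Szczesny}
M.~Szczesny, \emph{Representations of quivers over $\mathbb F_1$ and Hall algebras}, Int. Math. Res. Not. IMRN (2012), no.~10, 2377--2404.

\end{thebibliography}

\end{document}
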